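\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{An elementary approach to matrix-valued orthogonal polynomials\\ from hexagon tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groot and Kuijlaars reduced the matrix-valued orthogonal polynomials (MVOPs) of a $2$-periodic hexagon tiling model to scalar polynomials with non-Hermitian orthogonality. They then determined the limiting behavior of the zeros of the determinant by a Riemann--Hilbert analysis. We give elementary, self-contained proofs of both theorems.

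The reduction is a comparison of degrees, and existence follows from Descartes' rule of signs. For the asymptotics we observe that the scalar polynomials are Pad\'e numerators for a \emph{positive} weight on a circle. Positivity produces two normal families, whose common limit is identified by Liouville's theorem.
\end{abstract}

\section{Introduction and reduction to scalar orthogonality}\label{sec:intro}

This paper gives new proofs of the two main theorems of Groot and Kuijlaars \cite[Theorems 1.2 and 2.4]{GK} on MVOPs associated with lozenge tilings of a hexagon. The first holds at finite degree and is stated in this section. The second concerns the zeros in the large degree limit and is stated in Section~\ref{sec:asymptotic}.

\subsection{The MVOP}

Let $\alpha>0$ and let $K,L,k$ be non-negative integers. We consider monic $2\times2$ matrix polynomials $P_k$ of degree $k$ such that
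\begin{equation}\label{eq:MVOP}
\oint_\gamma P_k(z)\,\frac{W_\alpha(z)^L}{z^K}\,z^j\,dz=0,\qquad 0\le j<k,
\qquad\text{where } W_\alpha(z)=\begin{pmatrix}\alpha&1\\ z&1\end{pmatrix}
\end{equation}
and $\gamma$ winds once around $0$. Orthogonality of this kind was introduced into the study of periodic tilings by Duits and Kuijlaars \cite{DK}. It is not Hermitian, so the existence of $P_k$ requires proof. In \cite{GK} it is deduced from the tiling model by means of \cite[Lemma 4.8]{DK}.

\subsection{Scalar orthogonality}

Put $\beta=\frac{1-\alpha}2$. The scalar counterpart of \eqref{eq:MVOP} is
\begin{equation}\label{eq:scalar}
\oint_{\gamma'} q(\zeta)\,w(\zeta)\,\zeta^j\,d\zeta=0,\qquad 0\le j<2k,
\qquad\text{where } w(\zeta)=\frac{(\zeta+\alpha+\beta)^L}{(\zeta^2-\beta^2)^K}
\end{equation}
and $\gamma'$ is a circle enclosing $\pm\beta$.

\begin{theorem}[{\cite[Theorem 1.2]{GK}}]\label{thm:reduction}
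Let $\alpha>0$ and $2K-L\le 2k\le 2K$. Then $P_k$ exists and is unique, and the following hold.
\begin{enumerate}
\item[\rm (a)] There are monic polynomials $q_{2k},q_{2k+1}$ of degrees $2k$ and $2k+1$, both satisfying \eqref{eq:scalar}, such that
\begin{equation}\label{eq:reduction}
P_k(\zeta^2-\beta^2)\begin{pmatrix}1&1\\ \zeta+\beta&-\zeta+\beta\end{pmatrix}
=\begin{pmatrix}q_{2k}(\zeta)&q_{2k}(-\zeta)\\ q_{2k+1}(\zeta)&q_{2k+1}(-\zeta)\end{pmatrix}.
\end{equation}
\item[\rm (b)] Conversely, let $q_{2k},q_{2k+1}$ be any monic solutions of \eqref{eq:scalar} of these degrees. Then \eqref{eq:reduction} holds with $q_{2k+1}+cq_{2k}$ in place of $q_{2k+1}$, where $\beta-c$ is the coefficient of $\zeta^{2k}$ in $q_{2k+1}$.
\end{enumerate}
\end{theorem}

The passage to scalar orthogonality through an eigenvector of the weight is due to Charlier \cite{Ch} and to \cite{GK}. We keep this idea, but need neither a diagonalization nor a transformation of contour integrals.

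\section{Asymptotic results}\label{sec:asymptotic}

For the asymptotic results we take
\[
\tfrac19<\alpha\le1,\qquad N=2n,\qquad k=n,\qquad K=N,\qquad L=2N,
\]
which corresponds to a regular hexagon, and we write $P_{n,n}$ for the MVOP. By Theorem~\ref{thm:reduction}, $q_N$ is unique and $q_{N+1}$ is unique up to adding a multiple of $q_N$.

\subsection{Discussion}

The proof in \cite{GK} of Theorem~\ref{thm:zeros} below is a Deift--Zhou steepest descent analysis, with Airy parametrices and small-norm estimates. It takes the critical trajectories and the construction of the $g$-function from Charlier, Duits, Kuijlaars and Lenells \cite{CDKL}. We know of no other proof. Later work on $3\times3$-periodic weightings \cite{Ku} also uses the Riemann--Hilbert method.

The polynomials studied in \cite{CDKL} are orthogonal for the weight $(u+1)^N(u+\alpha)^Nu^{-2N}$. Our proof starts from two observations about the one of degree $N$. First, on $|u|=\sqrt\alpha$ it is an ordinary orthogonal polynomial on the circle, for the positive weight $|1+u|^{2N}$. Second, its weight is $1/w$ when $u=-\zeta-\alpha-\beta$. Passing to the reciprocal of a function interchanges Pad\'e numerators and denominators \cite{BGM}, so $q_N$ is the associated Pad\'e numerator. This direct link between the two families gives us a priori bounds. After that we need only the maximum principle, Harnack's inequality, and the theorems of Montel and Liouville.

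Several ideas are borrowed. The circle and the function $Q_\alpha$ below come from \cite{CDKL}. Piorkowski \cite{Pi} showed, within the Riemann--Hilbert method, that a priori bounds can replace local parametrices. For positive varying weights on an interval, methods without Riemann--Hilbert problems are found in \cite{To,DY}. The function $2m-1$ of Section~\ref{sec:circle} is the Carath\'eodory function used by Khrushchev \cite{Kh}. Lemma~\ref{lem:H} combines the weighted Bernstein--Walsh argument \cite[Chapter III]{ST} with a Jacobi polynomial familiar from the theory of incomplete polynomials \cite{SV}. The use of subharmonicity to carry bounds across a curve is classical, as in the Levinson--Sj\"oberg theorem. No result from these papers is assumed.

\subsection{Zeros of $q_N$}

Following \cite[Definition 2.1]{GK}, let
\[
Q_\alpha(\zeta)=\frac{(\zeta-\zeta_+)(\zeta-\zeta_-)\bigl(\zeta+\frac12(1-\sqrt\alpha)^2\bigr)^2}{(\zeta^2-\beta^2)^2(\zeta+\alpha+\beta)^2},
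\qquad
\zeta_\pm=\frac{1+\sqrt\alpha}{8}\Bigl(-1-\sqrt\alpha\pm i\sqrt{3(3-\sqrt\alpha)(3\sqrt\alpha-1)}\Bigr).
\]
A trajectory is a maximal smooth curve along which $Q_\alpha(\zeta)\,d\zeta^2<0$. The next lemma describes the curve $\Sigma_0$ of \cite{GK}, which we take to include its endpoints.

\begin{lemma}\label{lem:curve}
Exactly one trajectory $\Sigma_0$ joins $\zeta_-$ to $\zeta_+$ through the region $|\zeta+\alpha+\beta|>\sqrt\alpha$. It meets the real line once, to the right of $\beta$.
\end{lemma}

We say that the zeros of a sequence of polynomials \emph{tend to} a compact set if each neighborhood of the set eventually contains all of them.

\begin{proposition}\label{prop:scalar}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[\rm (a)] The zeros of $q_N$ tend to $\Sigma_0$. There is an injective analytic function $\psi$ on $\C\setminus\Sigma_0$, with $\psi(\zeta)=\zeta+O(1)$ at infinity, such that for a suitable choice of $q_{N+1}$ we have $q_{N+1}/q_N-\psi\to0$ locally uniformly in $\overline\C\setminus\Sigma_0$.
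\item[\rm (b)] For one of the two branches of the square root, $d\mu_0=\frac1{\pi i}Q_\alpha(\zeta)^{1/2}d\zeta$ is a probability measure on $\Sigma_0$. The normalized zero counting measures of $q_N$ converge weakly to $\mu_0$.
\end{enumerate}
\end{proposition}

\subsection{Zeros of $\det P_{n,n}$}

Let $\widetilde\Sigma_0$ and $\widetilde\mu_0$ be the images of $\Sigma_0$ and $\mu_0$ under $\zeta\mapsto\zeta^2-\beta^2$.

\begin{theorem}[{\cite[Theorem 2.4]{GK}}]\label{thm:zeros}
Let $\frac19<\alpha\le1$. As $n\to\infty$, the zeros of $\det P_{n,n}$ tend to $\widetilde\Sigma_0$, and their normalized counting measures converge weakly to $\widetilde\mu_0$.
\end{theorem}

The strong asymptotic formula \cite[Proposition 2.3(a)]{GK} is not needed for this, and we do not reprove it. Nor do we treat the conditional results of \cite{GK} on a single entry of $P_{n,n}$.

\subsection{Overview of the rest of the paper}

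Section~\ref{sec:proof1} proves Theorem~\ref{thm:reduction}. Section~\ref{sec:proof2} proves the results of the present section.

\section{Proof of Theorem \ref{thm:reduction}}\label{sec:proof1}

Write $\lambda=\zeta+\alpha+\beta$ and $z=\zeta^2-\beta^2=(\lambda-1)(\lambda-\alpha)$. The vector $e=(1,\zeta+\beta)^\top$ satisfies $W_\alpha(z)e=\lambda e$. For $j\in\mathbb Z$, the functions $z^j$ and $z^j(\zeta+\beta)$ have exact degrees $2j$ and $2j+1$ in $\zeta$. Hence $p\mapsto q=p(z)e$ is a bijection from row vectors of polynomials in $z$ to polynomials in $\zeta$, under which degree $<k$ corresponds to degree $<2k$.

Since $(pW_\alpha^Lz^{-K})e=qw$, the same comparison of degrees shows that, at infinity,
\begin{equation}\label{eq:equiv}
pW_\alpha^Lz^{-K}=\text{polynomial}+O(z^{-k-1})
\quad\Longleftrightarrow\quad
qw=\text{polynomial}+O(\zeta^{-2k-1}).
\end{equation}
The left side is \eqref{eq:MVOP} for the row $p$, and the right side is \eqref{eq:scalar}.

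Next, \eqref{eq:scalar} has no non-zero solution $q$ of degree $<2k$. It is enough to consider real $q$. By \eqref{eq:equiv} there is a real polynomial $t$ of degree $<2K-2k\le L$ such that $(\lambda-1)^K(\lambda-\alpha)^K$ divides $\lambda^Lq-t$. As a polynomial in $\lambda$, the latter has at most $2K$ terms and at least $2K$ positive zeros, counted with multiplicity. By Descartes' rule of signs it vanishes identically, and so $q=0$.

Thus any polynomial can be made to satisfy the $2k$ equations \eqref{eq:scalar} in exactly one way by adding terms of degree $<2k$. The rows of a monic $P_k$ correspond to $z^k$ and $z^k(\zeta+\beta)$, each plus terms of degree $<2k$. This proves existence, uniqueness and the first column of \eqref{eq:reduction}. The second column follows from $\zeta\mapsto-\zeta$. In (b), the choice of $c$ is exactly the condition that $q_{2k+1}+cq_{2k}-z^k(\zeta+\beta)$ has degree $<2k$. \qed

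\section{Proofs of Lemma \ref{lem:curve}, Proposition \ref{prop:scalar} and Theorem \ref{thm:zeros}}\label{sec:proof2}

Put $r=\sqrt\alpha\in(\frac13,1]$ and use the variable $x$ defined by $\zeta+\alpha+\beta=rx$. Let $\D$ and $\T$ be the unit disk and the unit circle in the $x$-plane, and let $\delta=\delta(x)=\bigl|1-|x|\bigr|$. Define
\[
s=\frac{r(1+x)^2}{(1+r)^2x},\qquad
D=(1-rx)\Bigl(1-\frac rx\Bigr)=(1+r)^2(1-s),\qquad
\kappa=\frac{3(1+r)^2}{4r}\in[3,4).
\]
Then $\zeta^2-\beta^2=-rxD$. The function $s$ maps both $\D$ and its exterior conformally onto the complement of $s(\T)=[0,3/\kappa]$, and $\frac34<3/\kappa\le1$.

\subsection{Proof of Lemma \ref{lem:curve}}

Let $\Delta=\{x\in\T: s\le\frac34\}$. This is an arc through $-1$. Its endpoints $x_\pm$ are the zeros of $(1+x)^2-\kappa x$ and correspond to $\zeta_\pm$. On $\overline\C\setminus\Delta$ define $v=(1-\frac3{4s})^{1/2}$ with $\Re v>0$, and
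\begin{equation}\label{eq:R}
R=\frac{2v^3+(3v^2-1)}{2v^3-(3v^2-1)}
=\frac{256}{27}\,s(s-1)\left(\frac{3(v+1)^2}{4(2v+1)}\right)^2,
\qquad U=\log|R|.
\end{equation}
The two expressions agree because the numerator and denominator of the first are $(2v\mp1)(v\pm1)^2$, while $1-v^2=\frac3{4s}$ and $4v^2-1=\frac{3(s-1)}s$. We have $U(1/x)=U(x)$, and $U$ extends continuously to $\Delta$ with value $0$. Differentiation with respect to $x$ gives
\begin{equation}\label{eq:Q}
\frac{R'}{2R}=v\frac{D'}D,\qquad
\Bigl(v\frac{D'}D\Bigr)^2=\frac{r^2(1-x)^2\bigl((1+x)^2-\kappa x\bigr)}{x^2(1-rx)^2(x-r)^2}=r^2Q_\alpha(\zeta).
\end{equation}

Write $v^2=\varrho e^{i\theta}$ with $|\theta|<\pi$. By the first form of $R$, the sign of $U$ is that of
\[
\Re\bigl(v^3(3\bar v^2-1)\bigr)=\varrho\,(\Re v)\,(3\varrho+1-2\cos\theta).
\]
So $U<0$ inside, and $U>0$ outside, the loop $3\varrho=2\cos\theta-1$, $|\theta|\le\pi/3$. In the $s$-plane this loop is a Jordan curve that meets the real line only at $\frac34$ and $\frac98$ and encloses the interval between them.

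Its preimage in the $x$-plane is therefore a Jordan curve $\Gamma\cup\Gamma^{-1}$. Here $\Gamma$ is a smooth arc from $x_-$ to $x_+$ through $|x|>1$, which crosses the real line once, to the right of $1/r$, and $\Gamma^{-1}$ is its image under $x\mapsto1/x$. By \eqref{eq:Q}, the three arcs $\Gamma$, $\Gamma^{-1}$ and $\Delta$ correspond to trajectories. Exactly three trajectories leave a simple zero, so the lemma follows, with $\Sigma_0$ corresponding to $\Gamma$. \qed

\medskip

The complement of $\Gamma\cup\Gamma^{-1}$ in $\overline\C$ has two components, each invariant under $x\mapsto1/x$:
\begin{itemize}
\item $\Omega_A$ contains $1$ and the zeros $r^{\pm1}$ of $D$, and $U<0$ in $\Omega_A$.
\item $\Omega_B$ contains $0$, $\infty$ and $\Delta\setminus\{x_\pm\}$, and $U>0$ in $\Omega_B\setminus\Delta$.
\end{itemize}
By \eqref{eq:Q}, the normal derivative of $U$ from inside $\D$ does not vanish on $\Delta\setminus\{x_\pm\}$. Hence for each compact $F\subset\Omega_B$ there is $c_F>0$ with
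\begin{equation}\label{eq:Ulower}
U\ge c_F\,\delta\qquad\text{on } F\cap\D.
\end{equation}

\subsection{Orthogonal polynomials on the circle}\label{sec:circle}

Let $\omega=D^N$, which equals $|1-rx|^{2N}$ on $\T$. Let $\Phi$ be the monic polynomial of degree $N$ that minimizes $\frac1{2\pi}\int_\T|\Phi|^2\omega\,|dx|$, and call the minimum $h$. Then $\Phi$ has real coefficients. Put $\Phi^*(x)=x^N\Phi(1/x)$.

By orthogonality, the powers $1,x,\dots,x^{N-1}$ are absent from the Laurent polynomial $\omega\Phi$, and the coefficient of $x^N$ is $h$. Thus
\[
\omega\Phi=x^Nf(x)+\hat f(1/x),
\]
where $f,\hat f$ are real polynomials of degree $\le N$ with $f(0)=h$, $\hat f(0)=0$ and $f(x)=r^Nx^N+\cdots$. Together with its image under $x\mapsto1/x$, this identity reads
\begin{equation}\label{eq:basic}
\omega\,\bphi(x)=x^N\sigma_1\bff(x)+\bff(1/x),\qquad
\bphi=\begin{pmatrix}\Phi^*\\ \Phi\end{pmatrix},\quad
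\bff=\begin{pmatrix}f\\ \hat f\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
It follows that $x^N(f\Phi^*-\hat f\Phi)=\Phi f(1/x)-\Phi^*\hat f(1/x)$. The left side has no powers below $x^N$, and the right side has top term $hx^N$. Therefore
\begin{equation}\label{eq:wronskian}
f\Phi^*-\hat f\Phi=h.
\end{equation}

\begin{lemma}\label{lem:pade}
With $a_N=\hat f'(0)/h$, we have $q_N(\zeta)=f(x)$, and we may take $q_{N+1}(\zeta)=r\bigl(xf(x)-a_N\hat f(x)\bigr)$.
\end{lemma}

\begin{proof}
Both polynomials are monic in $\zeta$ of the right degree. We have $w=r^Nx^N/\omega$, and by \eqref{eq:basic}
\[
\frac{x^Nf}{\omega}=\Phi-\frac{\hat f(1/x)}\omega,\qquad
\frac{x^N(xf-a_N\hat f)}{\omega}=x\Phi-a_N\Phi^*-\frac{x\hat f(1/x)-a_Nf(1/x)}\omega .
\]
In each identity the last term is $O(x^{-N-1})$ at infinity, which gives \eqref{eq:scalar}.
\end{proof}

We will determine $\hat f/f$ from the two matrix functions
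\[
A_N=\frac2h\,\bff(x)\bphi(x)^\top-\sigma_3,\qquad
B_N=\frac2{h\omega}\,\bff(x)\bff(1/x)^\top-\sigma_3,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Here $A_N$ is a polynomial, while $B_N$ is analytic in $\Omega_B$ and satisfies $B_N(1/x)^\top=B_N(x)$. Put $m=f\Phi^*/h$. By \eqref{eq:wronskian}, both diagonal entries of $A_N$ equal $2m-1$, and $\det A_N=1$. Also $A_N(0)$ is upper triangular with unit diagonal.

Substituting \eqref{eq:basic} for $\bff(1/x)$, and using $\bphi(1/x)=x^{-N}\sigma_1\bphi(x)$ and \eqref{eq:wronskian}, we obtain
\begin{equation}\label{eq:two}
A_N(x)+A_N(1/x)^\top=\frac{2\omega}{hx^N}\,\sigma_1\bphi\bphi^\top,\qquad
A_N(x)-B_N(x)=\frac{2x^N}{h\omega}\,\bff\,\bff^\top\sigma_1 .
\end{equation}
Both right-hand sides are controlled by the single function
\[
E_N=\frac{|\Phi^*|^2|\omega|}{h|x|^N}.
\]
We write $\|\cdot\|$ for the largest modulus of an entry.

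\begin{lemma}\label{lem:bounds}
In $\D$ we have $\frac12\le|m|\le1/\delta$, so that $\Phi^*$ has no zeros there, and
\[
\|A_N\|\le\frac3\delta,\qquad
\|A_N(x)+A_N(1/x)^\top\|\le2E_N,\qquad
\|A_N-B_N\|\le\frac2{\delta^2E_N}.
\]
\end{lemma}

\begin{proof}
The $(1,1)$-entry of the first identity in \eqref{eq:two} gives $\Re(2m-1)=|\Phi|^2\omega/h\ge0$ on $\T$. So $\Re m\ge\frac12$ in $\overline\D$, and $f$ and $\Phi^*$ have no zeros there. Since $m(0)=1$, Schwarz's lemma gives $|m|\le1/\delta$ in $\D$.

On $\T$ we have $|\Phi|=|\Phi^*|$ and $|\hat f\Phi|=h|m-1|\le h|m|=|f\Phi^*|$. By the maximum principle, $|\Phi|\le|\Phi^*|$ and $|\hat f|\le|f|$ in $\D$. Thus $\|A_N\|\le2|m|+1$, and the right-hand sides of \eqref{eq:two} have norms $2E_N$ and $2|m|^2/E_N$.
\end{proof}

\subsection{The size of $E_N$}

\begin{lemma}\label{lem:H}
The function $H_N=NU-\log E_N+\log(2N+1)$ is harmonic and non-negative in $\D$, and $H_N(0)\le4\log(2N+1)$.
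\end{lemma}

\begin{proof}
Put $\tau=\frac{27(1+r)^4}{256r}$. The second form of $R$ in \eqref{eq:R} gives
\[
H_N=\log\frac{(2N+1)h}{\tau^N}+2N\log\left|\frac{3(1+x)(v+1)^2}{4(2v+1)}\right|-2\log|\Phi^*|.
\]
So $H_N$ is harmonic in $\D$ and superharmonic in $\overline\C\setminus\Delta$. On $\T$, $E_N$ is the squared modulus of $h^{-1/2}\Phi^*(x)(1-rx)^N$, a polynomial of degree $\le2N$ with mean square $1$. Hence $E_N\le2N+1$ on $\T$ by the Cauchy--Schwarz inequality. Thus $H_N\ge0$ on $\Delta$, and so everywhere by the minimum principle.

Since $v(0)=\Phi^*(0)=1$, it remains to prove $h\le(2N+1)^3\tau^N$. Take the monic Jacobi polynomial
\[
J(s)=\frac{(3n)!}{(4n)!}\,(s-1)^{-2n}\frac{d^n}{ds^n}\bigl[s^n(s-1)^{3n}\bigr].
\]
Integrating by parts $n$ times, and using $s(1-s)^3\le\frac{27}{256}$ on $[0,1]$, we get
\[
\int_0^1J^2(1-s)^N\,ds=(4n+1)\left(\int_0^1s^n(1-s)^{3n}\,ds\right)^2\le(2N+1)\Bigl(\frac{27}{256}\Bigr)^N.
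\]
Every real polynomial $p$ of degree $\le N$ satisfies $\max_{[0,1]}p^2\le(N+1)^2\int_0^1p^2$, as one sees by expanding in Legendre polynomials. We apply this to $p=J(s)(1-s)^n$. The polynomial $\bigl((1+r)^2x/r\bigr)^nJ(s(x))$ is monic of degree $N$ in $x$, so the minimality of $h$ gives
\[
h\le\frac{(1+r)^{4N}}{r^N}\max_{[0,1]}J^2(1-s)^N\le(2N+1)^3\tau^N. \qedhere
\]
\end{proof}

By the lemma and Harnack's inequality, we have in $\D$
\begin{equation}\label{eq:E}
e^{NU-H_N}\le E_N\le(2N+1)e^{NU},\qquad 0\le H_N\le\frac{8\log(2N+1)}\delta .
\end{equation}

\subsection{The limit of $A_N$ and $B_N$}

Let $S$ be the branch of $((1+x)^2-\kappa x)^{1/2}$ that is analytic in $\C\setminus\Gamma$ with $S(0)=1$.

\begin{lemma}\label{lem:limit}
Every subsequence has a further subsequence along which $A_N\to M$ in $\D\cup\Omega_A$ and $B_N\to M$ in $\Omega_B$, locally uniformly, where
\[
M=\frac1S\begin{pmatrix}1-x&b\\ -bx&1-x\end{pmatrix},\qquad b^2=4-\kappa>0.
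\]
\end{lemma}

\begin{proof}
\emph{Normality.} For an analytic matrix function $X$, the function $\log\|X\|$ is subharmonic. Hence a family is normal as soon as $\log^+\|X\|$ is locally bounded in $L^1$ with respect to area. Note that $\log\delta$ is locally integrable.

In $\Omega_A$ we have $U<0$. By Lemma~\ref{lem:bounds}, \eqref{eq:E} and the symmetry $x\mapsto1/x$, it follows that $A_N(x)+A_N(1/x)^\top\to0$ locally uniformly in $\Omega_A$. Therefore $\|A_N\|\le C/\delta$ on each compact subset of $\D\cup\Omega_A$, with $C$ independent of $N$, and $(A_N)$ is normal there.

Now let $F\subset\Omega_B$ be compact. By Lemma~\ref{lem:bounds}, \eqref{eq:Ulower} and \eqref{eq:E}, we have on $F\cap\D$
\[
\|A_N-B_N\|\le\frac2{\delta^2}\,e^{H_N-c_FN\delta},\qquad
\log^+\|B_N\|\le\log\frac5{\delta^2}+(H_N-c_FN\delta)^+ .
\]
Where $\delta\ge N^{-1/3}$, the function $H_N-c_FN\delta$ tends uniformly to $-\infty$ by \eqref{eq:E}. On the remaining annulus, the mean value property bounds the integral of $H_N$ by $2\pi N^{-1/3}H_N(0)$, which tends to $0$. So $\log^+\|B_N\|$ is bounded in $L^1(F\cap\D)$. Since $B_N(1/x)^\top=B_N(x)$, the family $(B_N)$ is normal in $\Omega_B$. Moreover $A_N-B_N\to0$ in $\D\cap\Omega_B$.

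The sets $\D\cup\Omega_A$ and $\Omega_B$ cover $\overline\C\setminus\Gamma$ and intersect in $\D\cap\Omega_B$. Along a subsequence, the two limits therefore form one analytic function $M$ on $\overline\C\setminus\Gamma$. It satisfies $\det M=1$, $\|M\|\le3/\delta$ in $\D$, and
\[
M(1/x)^\top=\begin{cases}-M(x)&\text{in }\Omega_A,\\ \phantom{-}M(x)&\text{in }\Omega_B,\end{cases}
\qquad M(0)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\quad\text{for some } b.
\]

\emph{Identification.} The functions $xS(1/x)$ and $S(x)$ have the same square. Evaluating at $1$ and at $-1$ shows that they are equal in $\Omega_A$ and opposite in $\Omega_B$. So in both domains $X=SM$ satisfies
\begin{equation}\label{eq:sym}
X(x)=-xX(1/x)^\top .
\end{equation}
The right-hand side is analytic across $\Gamma\setminus\{x_\pm\}$, so $X$ extends analytically to $\C\setminus\{x_\pm\}$.

Near $x_\pm$ we have $\|X\|\le C|x-x_\pm|^{1/2}/\delta$, first inside $\T$ and then, by \eqref{eq:sym}, outside as well. The mean of $\log(t/\delta)$ over any disk of radius $t\le1$ is bounded above by an absolute constant. Averaging $\log\|X\|$ over the disk of radius $t=\frac12|x-x_\pm|$ about $x$ thus gives $X(x)=O(|x-x_\pm|^{-1/2})$. Hence the singularities at $x_\pm$ are removable.

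By \eqref{eq:sym}, $X(x)=-xM(0)^\top+O(1)$ at infinity. Liouville's theorem gives $X(x)=M(0)-xM(0)^\top$, which is the stated form. Finally, $\det X=S^2$ reads $(1-x)^2+b^2x=(1+x)^2-\kappa x$, so $b^2=4-\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scalar}}

(a) Take a subsequence as in Lemma~\ref{lem:limit}. The first columns of $A_N+\sigma_3$ and $B_N+\sigma_3$ are the vector $\bff$ multiplied by scalar functions that are analytic in $\D\cup\Omega_A$ and $\Omega_B$, respectively. They converge to $S^{-1}(S+1-x,\,-bx)^\top$. Since
\[
(S+1-x)(S-1+x)=b^2x,
\]
the first entry of this limit can vanish only at $0$ or $\infty$, and there it equals $2$.

It follows that $f$ eventually has no zeros in any given compact subset of $\overline\C\setminus\Gamma$, and that, locally uniformly in $\overline\C\setminus\Gamma$,
\[
\frac{\hat f}f\to\frac{-bx}{S+1-x}=-\frac{S-1+x}b .
\]
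In particular $a_N=(\hat f/f)'(0)\to-b/2$. By Lemma~\ref{lem:pade},
\[
\frac{q_{N+1}}{q_N}=r\Bigl(x-a_N\frac{\hat f}f\Bigr)\to r\rho,\qquad \rho=\frac{1+x-S}2 ,
\]
and the difference tends to $0$ uniformly near infinity as well. These conclusions do not depend on the subsequence, so they hold for the full sequence.

Put $\psi(\zeta)=r\rho(x)$. Since $S=-x+O(1)$ at infinity, $\psi(\zeta)=\zeta+O(1)$. Eliminating $S$ gives $x(\kappa-4\rho)=4\rho(1-\rho)$. As $0<\kappa/4<1$, this excludes $\rho=\kappa/4$ and determines $x$ from $\rho$. So $\psi$ is injective.

\medskip
(b) We have $|f|^2/h=|m|^2|D/x|^N/E_N$. By Lemma~\ref{lem:bounds} and \eqref{eq:E},
\[
\frac1N\log\frac{|f|^2}h\to\log\Bigl|\frac Dx\Bigr|-U
\]
locally uniformly in $\D\setminus\{0,r\}$. These functions are harmonic, so we may differentiate. Using \eqref{eq:Q} and $v=S/(1+x)$ in $\D$, we find
\[
\frac{f'}{Nf}\to G=\frac{D'}{2D}-\frac1{2x}-\frac S{1+x}\,\frac{D'}D .
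\]

Let $\nu$ be a weak limit point of the normalized zero counting measures of $f$. By (a), it is a probability measure on $\Gamma$. Its Cauchy transform $\int(x-t)^{-1}d\nu(t)$ equals $G$ in $\D\setminus\{0,r\}$, and hence in the connected set $\C\setminus\Gamma$. In particular, $G$ is analytic there and vanishes at infinity.

The explicit formula shows that $G$ is bounded near $\Gamma$, and by \eqref{eq:Q} its jump across $\Gamma$ is $2rQ_\alpha^{1/2}$. By Cauchy's formula, $G$ is also the Cauchy transform of $\frac1{\pi i}Q_\alpha^{1/2}\,r\,dx=\frac1{\pi i}Q_\alpha^{1/2}d\zeta$ on $\Gamma$, for one branch of the square root. Measures whose Cauchy transforms agree almost everywhere are equal. So this measure is $\nu$, which proves (b). \qed

\subsection{Proof of Theorem \ref{thm:zeros}}

Put $\psi_N=q_{N+1}/q_N$. Taking determinants in \eqref{eq:reduction} gives
\begin{equation}\label{eq:det}
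\det P_{n,n}(\zeta^2-\beta^2)=q_N(\zeta)\,q_N(-\zeta)\,\frac{\psi_N(\zeta)-\psi_N(-\zeta)}{2\zeta},
\end{equation}
and this is unaffected by the choice of $q_{N+1}$. By Proposition~\ref{prop:scalar}(a), the last factor converges to $(\psi(\zeta)-\psi(-\zeta))/(2\zeta)$ locally uniformly in $\overline\C\setminus(\Sigma_0\cup-\Sigma_0)$. This limit has no zeros, because $\psi$ is injective. Its values at $0$ and $\infty$ are $\psi'(0)\ne0$ and $1$. Since the zeros of $q_N$ tend to $\Sigma_0$, the zeros of $\det P_{n,n}$ tend to $\widetilde\Sigma_0$.

For $z=\zeta^2-\beta^2\notin\widetilde\Sigma_0$, formula \eqref{eq:det} and Proposition~\ref{prop:scalar}(b) give
\[
\frac1N\log|\det P_{n,n}(z)|\to\int\log|\zeta^2-t^2|\,d\mu_0(t)=\int\log|z-t|\,d\widetilde\mu_0(t).
\]
The polynomial $\det P_{n,n}$ is monic of degree $N$. So every weak limit point of its normalized zero counting measures has the same logarithmic potential as $\widetilde\mu_0$ outside $\widetilde\Sigma_0$, and hence almost everywhere. It therefore equals $\widetilde\mu_0$. \qed

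\end{document}
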